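# Limit laws for the degrees of random products of rational maps in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a limit theorem for the degree of a random composition of dominant rational self-maps of an arbitrary projective variety. The step distribution is countably supported, and the only other hypothesis is a finite second moment for the logarithm of the degree. The limit is a Brownian last-passage functional, and it is Gaussian when there is a Lyapunov gap. We also determine the form of the limit laws of the first dynamical degree.

## 1. Introduction

Let $X$ be a projective variety of dimension $d\ge2$ over an algebraically closed field, with an ample divisor $L$. For a dominant rational map $f:X\dashrightarrow X$ put
$$\deg_p f=((f^*L)^p\cdot L^{d-p}),\qquad \lambda_p(f)=\lim_k(\deg_p f^k)^{1/k},$$
where the intersection number is computed on the graph of $f$. Let $g_1,g_2,\dots$ be independent dominant rational maps with a common countably supported law $\mu$, and let $f_n=g_1\circ\dots\circ g_n$. We assume
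$$\sum_g\mu(g)(\log\deg_1g)^2<\infty.\tag{M}$$
Degrees are submultiplicative up to a constant [D], so $\frac1n\log\deg_pf_n$ converges almost surely to a constant $\ell_p$. Write $\ell=\ell_1$.

### Previous results

Dang and Tiozzo [DT] treated birational maps of $\mathbb P^2_{\mathbb C}$ with $\sum\mu(g)\sqrt{\deg_1g}<\infty$. They showed that $(\log\deg_1f_n-n\ell)/\sqrt n$ converges to a Gaussian or a folded Gaussian, and stated the same for $\lambda_1$. Their proof uses the Picard–Manin hyperbolic space, which is special to surfaces. For non-elementary walks on hyperbolic spaces, the optimal second-moment theorems are due to Benoist–Quint [BQ2] and Choi [C].

In higher dimension, Hindes [Hi] proved the law of large numbers. For a single map, Hu [Hu] recently proved $\log\deg_pf^n=n\log\lambda_p(f)+O(\log n)$. I know of no general fluctuation theorem for random products in dimension at least three, or for non-invertible surface maps.

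### New results

Let $B=(B_j)_{j\in J}$ be a finite family of paths. Let $\mathcal S$ be a nonempty set of sequences $(j_1,\dots,j_p)$ in $J$ with $1\le p\le d$. Define
$$\Phi_{\mathcal S}(B)(a,b)=\max_{(j_1,\dots,j_p)\in\mathcal S}\ \max_{a=t_0\le\dots\le t_p=b}\ \sum_{i=1}^p\big(B_{j_i}(t_i)-B_{j_i}(t_{i-1})\big).$$
Brownian motions and Gaussian vectors below are centred, with arbitrary and possibly degenerate covariance.

**Theorem A.** *Assume* (M).

1. *There are a finite-dimensional Brownian motion $B$ and a set $\mathcal S$ such that, as processes in $t\ge 0$,*
$$\frac{\log\deg_1f_{\lfloor nt\rfloor}-nt\ell}{\sqrt n}\ \Longrightarrow\ \Phi_{\mathcal S}(B)(0,t).$$
2. *There is $q_0\ge1$ such that $(\log\lambda_1(f_n)-n\ell)/\sqrt n$ converges in law along each residue class modulo $q_0$. Each limit is a finite mixture of laws of maxima of at most $d$ jointly Gaussian variables.*
3. *If $\ell_2<2\ell_1$, the limit in* (1) *is a Brownian motion, of variance $\sigma^2$ say, and the whole sequence in* (2) *converges to $\mathcal N(0,\sigma^2)$.*
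4. *Statement* (1) *at $t=1$ and statement* (2) *also hold for $\deg_{d-1}$, $\lambda_{d-1}$ and $\ell_{d-1}$.*

No invertibility, irreducibility or non-elementarity is assumed, and the characteristic is arbitrary. Since $\deg_d/(L^d)$ is multiplicative, every degree on a threefold has a limit law. The degrees $\deg_p$ with $2\le p\le d-2$ are not treated here.

The same proof applies to matrices.

**Theorem B.** *Let $\mu$ be a countably supported law on $\mathrm{GL}_d$ over a field with an absolute value. Suppose $\log\max(\|g\|,\|g^{-1}\|)$ is square integrable. Then* (1)–(3) *hold with the norm, the spectral radius and $\|\wedge^2g\|$ in place of $\deg_1$, $\lambda_1$ and $\deg_2$.*

The matrix results I know require additional structure: strong irreducibility or reductivity [BQ1, A], a simple top exponent [BM], or triangular form [K].

### Examples

**New limit laws occur.** Take monomial maps of $\mathbb P^d$ with upper triangular exponent matrices. Let the entries above the diagonal be $1$, and the diagonal entries be independent and uniform in $\{1,2\}$. Expanding the matrix product shows that $\log\deg_1f_n$ is a last-passage time up to $O(\log n)$. The limit is $\frac{\log2}2\Phi_{\{(1,\dots,d)\}}(B)(0,1)$ with $B$ standard. By [Ba], this is a multiple of the largest eigenvalue of a $d\times d$ GUE matrix.

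**Condition (M) cannot be weakened.** For random positive powers of one Hénon map, $\log\deg_1f_n$ is a sum of i.i.d. variables. A limit law at scale $\sqrt n$ then forces (M).

**Residue classes are needed in (2).** Let $\mu$ be uniform on the involutions $s(x,y)=(y,x)$ and $t(x,y)=(x,x^2-y)$. For odd $n$, the map $f_n$ is an involution, so $\lambda_1(f_n)=1$. For even $n$, it is a power of the Hénon map $st$, and $\log\lambda_1(f_n)/\sqrt n$ has a nondegenerate folded Gaussian limit. So [DT, Theorem A(ii)] needs this correction.

**The plane Cremona group.** The dichotomy of [DT] for $\deg_1$ persists under (M). Here $\ell_2=0$, so (3) applies if $\ell>0$. If $\ell=0$, the semigroup is elementary [MT], hence elliptic, parabolic or lineal [DT].

- In the elliptic case the degrees are bounded.
- In the parabolic case $\sqrt{\deg_1}$ is subadditive [DT], so $\log\deg_1f_n\le2\log n+\max_{i\le n}\log\deg_1g_i=o_P(\sqrt n)$.
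- In the lineal case, on a subgroup of index at most two, $\log\deg_1$ is within $O(1)$ of the absolute value of a homomorphism. This gives a folded Gaussian.

### Method and credit

The Hodge index theorem makes mixed intersection numbers behave, up to bounded factors, like absolute values of determinants. We develop the theory of random products from that property alone. The main difficulty is to exclude cancellation in the reducible case, with no linear structure available. This is Lemma 6.3.

The link between Hodge-type inequalities and valuated matroids [DW] comes from [BH, BHKL]. The four-point inequality was applied to degree growth in [HJ, Hu]. We also adapt Furstenberg's argument on finite unions of subspaces [F], the use of limits of minimal rank [GR], Schottky-type decompositions of a walk [G, P], and martingale approximation as in [BQ1].

## 2. Volume spaces

A **volume space of rank $d\ge1$** is a set $V$ with an action of $\mathbb R_{>0}$ and a function $[\,\cdot\,]:V^d\to[0,\infty)$. This bracket is symmetric, homogeneous of degree one in each entry, not identically zero, and zero when two entries coincide. Moreover, for $y\in V$, $h\in V^{d-1}$ and $b\in V^d$,
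$$[y,h]\,[b]\lesssim\max_i\,[b_i,h]\,[b^{i\to y}].\tag{E}$$
Here $b^{i\to y}$ is $b$ with $b_i$ replaced by $y$. Constants in $\lesssim$ and $\asymp$ are uniform in the vectors and group elements involved, unless stated otherwise.

A **representation** of a countable group $G$ is a right action on $V$ that commutes with scaling and satisfies $[bg]\asymp\chi(g)[b]$ for some positive function $\chi$.

Fix $e=(e_1,\dots,e_d)$ with $[e]=1$. For an $r$-tuple $\xi$ put
$$|\xi|=\max_{\#I=d-r}[\xi,e_I],\qquad\|y\|=|y|,\qquad \operatorname{dist}(y,\xi)=\frac{|\xi,y|}{|\xi|}\quad(|\xi|>0).$$
We set $|\xi|=0$ if $r>d$.

A **seminorm** is a maximum $N$ of finitely many functions $y\mapsto c[yg,h]$ with $c\ge0$. Put $\|N\|=\max_iN(e_i)$. For example, $\operatorname{dist}(\cdot,\xi)$ is a seminorm of norm at most $1$.

**Lemma 2.1.** *The following hold, uniformly in the seminorm $N$.*

(a) $N(y)\lesssim\|N\|\|y\|$. *Consequently $[\xi,\eta]\lesssim|\xi|\prod\|\eta_i\|$ and $|\xi|\lesssim\prod\|\xi_i\|$. Also $|\xi g|\asymp|\xi|$, with constants depending on $g$.*

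(b) *If $|\xi|>0$ and all $\|\xi_i\|\le1$, then*
$$N(y)\lesssim\frac{\|y\|}{|\xi|}\max_iN(\xi_i)+\operatorname{dist}(y,\xi)\|N\|.$$

(c) *If $|\xi|>0$, the tuple $\zeta$ has one more entry than $\xi$, and all $\|\zeta_i\|\le1$, then $|\zeta|\lesssim\max_i\operatorname{dist}(\zeta_i,\xi)$.*

*Proof.* By (E), $N(y)[b]\lesssim\max_iN(b_i)[b^{i\to y}]$. Taking $b=e$ gives the first assertion of (a). The others follow by applying it entry by entry and using $[\xi g,e_I]\asymp\chi(g)[\xi,e_Ig^{-1}]$.

Choose $I$ with $[\xi,e_I]=|\xi|$. Taking $b=(\xi,e_I)$ gives (b).

For (c), let $\#J=\#I-1$ and pick $i\in I\setminus J$. Apply (E) to $y=e_i$, $h=(\xi,e_{I-i})$ and $b=(\zeta,e_J)$. This gives
$$|\xi|\,[\zeta,e_J]\lesssim\max_k|\xi,\zeta_k|+|\xi|\max_{j\in J\setminus I}[\zeta,e_{J-j+i}].$$
Now induct on $\#(J\setminus I)$. ∎

Set
$$D(g)=\sup_{\|y\|=1}\|yg\|\asymp\max_i\|e_ig\|,\qquad \kappa(g)=\log\max(D(g),D(g^{-1})),$$
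$$\lambda(g)=\lim_kD(g^k)^{1/k},\qquad D^{(2)}(g)=\max_{i,k}|e_ig,e_kg|.$$
The function $D$ is submultiplicative. Changing $e$ changes $|\cdot|$, $D$ and $D^{(2)}$ by bounded factors. A subscript will indicate the representation.

**Theorem C.** *Let $V$ be a representation, and let $\mu$ be a law on $G$ with $\sum\mu(g)\kappa(g)^2<\infty$. Let $f_n=g_1\cdots g_n$ and $\ell=\lim\frac1n\log D(f_n)$. Then statements* (1)–(3) *of Theorem A hold for $D$ and $\lambda$. The hypothesis of* (3) *reads $\limsup\frac1n\log D^{(2)}(f_n)<2\ell$ almost surely.*

### Flats and quotients

By (E), the $d$-tuples with nonzero bracket are the bases of a matroid on $V$. A tuple $\xi$ is independent exactly when $|\xi|>0$. It then spans the flat $\{y:\operatorname{dist}(y,\xi)=0\}$.

Let $W$ be an invariant flat of rank $k$, with $0<k<d$. Choose $e=(w,e')$ with $w$ a basis of $W$. Give $W$ the bracket $\xi\mapsto[\xi,e']$. Let $V/W$ be the set $V$ with the bracket $\eta\mapsto[w,\eta]$, so that $\|y\|_{V/W}=\operatorname{dist}(y,w)$. If $W=V$, put $\|y\|_{V/W}=0$.

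**Lemma 2.2.** *$W$ and $V/W$ are representations, $D_W\le D$, $D_{V/W}\lesssim D$, and*
$$\|yg\|\lesssim\|y\|D_W(g)+\|y\|_{V/W}D(g).\tag{2.1}$$
*In particular,*
$$D(uv)\lesssim D(u)D_W(v)+D_{V/W}(u)D(v).\tag{2.2}$$

*Proof.* To get (E), append $e'$ or $w$ to both $h$ and $b$. The extra terms have a repeated entry and vanish.

Let $(\zeta,a)$ and $(\zeta,a')$ be bases of $W$. Then (E) gives
$$[\zeta,a,\eta][\zeta,a',\eta']\lesssim[\zeta,a',\eta][\zeta,a,\eta'],$$
because every other term has a repeated entry or $k+1$ entries in $W$. Thus $[\xi,\eta]/[\xi,e']$ changes by a bounded factor when one vector of a basis $\xi$ of $W$ is exchanged. At most $k$ exchanges lead from $\xi$ to $w$, so
$$[\xi,\eta]\asymp[\xi,e'][w,\eta]\qquad(\xi\in W^k).$$
Applying this to $(\xi g,e'g)$ and to $(wg,\eta g)$ shows that both spaces are representations. The comparisons with $D$ follow by evaluating on basis vectors. Finally, (2.1) is Lemma 2.1(b) with $\xi=w$ and $N(y)=\|yg\|$. ∎

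### Saturation and composition series

Throughout, $\omega$ denotes a nonprincipal ultrafilter on $\mathbb N$. Let $V^\omega$ be the set of norm-bounded sequences in $V$, with the $\omega$-limit of the brackets. It is a representation containing $V$, with the same $D$ up to a bounded factor.

Call $V$ **saturated** if the following holds. Given unit vectors $y_n$ and a countable set $P\subset V$, there is a unit vector $y$ such that, along a subsequence, every bracket formed from translates of $y_n$ and elements of $P$ converges to the corresponding bracket for $y$.

The space $V^\omega$ is saturated, by the usual diagonal argument. Pass to a subsequence along which these countably many brackets converge. Then choose the $i$-th coordinate of $y$ to realize the first $m$ limits within $1/m$, with $m\le i$ as large as possible. Invariant flats of saturated representations are saturated.

A **periodic flat** is a flat of positive rank that is invariant under a finite-index subgroup. A saturated representation is **simple** if its only periodic flat is itself. Recursively, a saturated $V$ is **resolved** if one of the following holds.

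- **(S)** $V$ is simple.
- **(U)** $V$ has a unique minimal periodic flat $W\ne V$, necessarily invariant, and $(V/W)^\omega$ is resolved.
- **(T)** $V$ has two distinct minimal periodic flats $W,W'$ that are both invariant, and $(V/W)^\omega$ and $(V/W')^\omega$ are resolved.

Periodic flats do not change on passing to a finite-index subgroup. By induction on the rank, every saturated representation is therefore resolved for some finite-index normal subgroup.

A resolved $V$ has a **composition series**
$$V_1=V,\qquad V_{j+1}=(V_j/W_j)^\omega,\qquad W_m=V_m,\qquad m\le d,$$
where each $W_j\subset V_j$ is invariant and simple. Write $D_j=D_{W_j}$, so that $D_j\lesssim D$. For $y\in V$ write $\|y\|_j$ for its norm in $V_j$, and put $\|y\|_{m+1}=0$. By Lemma 2.2 there is $C_0$ with
$$\|yg\|_j\le C_0\big(\|y\|_jD_j(g)+\|y\|_{j+1}D(g)\big),\qquad\|yg\|_j\le C_0\|y\|_jD(g).\tag{2.3}$$

## 3. Theorem C implies Theorems A and B

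For Theorem B over a field $k$, take $V=\mathbb R_{>0}\times k^d$ with bracket $t_1\cdots t_d|\det(v_1,\dots,v_d)|$. Then (E) follows from Cramer's rule.

For Theorem A, let $K$ be the function field of $X$, and let $F$ be the free group on $\operatorname{supp}\mu$. For each generator $f$, extend $f^*:K\to K$ to an automorphism $\sigma_f$ of $\overline K$. Define $\sigma_g$ for all $g\in F$ by $\sigma_{gh}=\sigma_h\sigma_g$.

Given $g_1,\dots,g_d\in F$, choose a finite extension $K'$ of $K$ containing all $\sigma_{g_i}(K)$. Choose a projective model $Y$ of $K'$ on which these embeddings define morphisms $p_i:Y\to X$. The divisors $p_i^*L$ are big and nef, so
$$(L_{g_1}\cdots L_{g_d}):=\frac{(p_1^*L\cdots p_d^*L)}{[K':K]\,(L^d)}>0.$$
By the projection formula this number is independent of the choices. Transport by $\sigma_h$ shows that replacing every $g_i$ by $g_ih$ multiplies it by $\chi(h)$. Here $\chi$ is the character of $F$ with $\chi(f)=[K:f^*K]$ on generators.

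Let $V=\mathbb R_{>0}\times\{1,\dots,d\}\times F$, with $F$ acting by right multiplication. Define the bracket of the elements $(t_k,i_k,g_k)$ to be $t_1\cdots t_d(L_{g_1}\cdots L_{g_d})$ if the **labels** $(i_k,g_k)$ are distinct, and $0$ otherwise.

**Lemma 3.1.** *This bracket satisfies* (E).

*Proof.* Intersect with $d-2$ fixed big and nef classes on $Y$. By the Hodge index theorem, the resulting bilinear form $(xy)$ on divisors has at most one positive eigenvalue. For big and nef $x,y,z$, Cauchy–Schwarz on $z^\perp$ gives $(xy)(zz)\le2(xz)(yz)$. Take $z=u+tv$ with $u,v$ big and nef and $t=(xu)/(xv)$. Since $(zz)\ge2t(uv)$, we get the four-point inequality
$$(xy)(uv)\le4\max\{(xu)(yv),(xv)(yu)\}.\tag{3.1}$$

Write $p(A)>0$ for the intersection number of a $d$-set $A$ of labels. Inequality (E) is trivial if its left side vanishes or if the label of $y$ occurs in $b$. So it suffices to show, for $a\in A\setminus B$ and $m=\#(A\setminus B)$, that
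$$p(A)p(B)\le4^{m-1}\max_{b\in B\setminus A}p(A-a+b)\,p(B-b+a).$$
This is clear for $m=1$. Let $m\ge2$. Both this inequality and (3.1) are unchanged when labels are given positive multiplicative weights. We may therefore assume $p(B-b+a)=p(B)$ for all $b\in B\setminus A$.

Pick $a'\ne a$ in $A\setminus B$. Choose $b'\in B\setminus A$ maximizing $p(B')$, where $B'=B-b'+a'$. By induction, some $b\in B'\setminus A$ satisfies
$$p(A)p(B')\le4^{m-2}p(A-a+b)\,p(B'-b+a).$$
Apply (3.1) with the labels $B-b-b'$ fixed. By the normalization and the choice of $b'$, it gives $p(B'-b+a)\le4p(B')$. Hence $p(A)\le4^{m-1}p(A-a+b)$, as required. ∎

Take $e_i=(1,i,1)$. On positive words, $D\asymp\deg_1$, $\lambda=\lambda_1$ and $D^{(2)}\asymp\deg_2$. Also
$$D(f^{-1})\asymp\chi(f)^{-1}\deg_{d-1}f\lesssim D(f)^{d-1}$$
by Lemma 2.1(a). So (M) gives the moment hypothesis of Theorem C, and Theorem A(1)–(3) follows.

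For (4), multiply the action of each $g$ by $\chi(g)^{-1}$, so that $D(f^{-1})\asymp\deg_{d-1}f$. Then apply Theorem C to the law of $g_1^{-1}$, whose $n$-th convolution power is the law of $f_n^{-1}$.

## 4. General position

In Sections 4–6 we assume that $\operatorname{supp}\mu$ generates $G$, that $\mu(1)>0$, and that $\kappa$ is square integrable in every representation considered. Section 7 reduces Theorem C to this setting. Since $\mu(1)>0$,
$$\|\mu^{*(n+1)}-\mu^{*n}\|_{TV}\to0.\tag{4.1}$$
Let $\Gamma$ be the semigroup generated by $\operatorname{supp}\mu$. Put $G_{a,b}=g_{a+1}\cdots g_b$ and $G_n=G_{0,n}$. The **drift** of $V$ is $\ell(V)=\lim\frac1n\log D(G_n)$. Applying (2.2) to $G_n$ and $G_{n,2n}$ gives
$$\ell(V)=\max(\ell(W),\ell(V/W)).$$

We use two functions on bounded nonnegative sequences $(a_n)$:

- the **fine** one, equal to $1$ if $\lim_\omega a_n>0$ and to $0$ otherwise;
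- the **coarse** one, equal to $\lim_\omega a_n^{1/\sqrt n}$.

Let $\varphi$ be either. It is monotone and multiplicative, commutes with finite maxima, and equals $1$ on positive constants. Given unit vectors $y_n$, define
$$\operatorname{vol}(s_1,\dots,s_r)=\varphi\big(|y_ns_1,\dots,y_ns_r|\big)\in[0,1]\qquad(s_i\in G).$$
By Lemma 2.1(a), this is invariant under simultaneous right translation.

**Lemma 4.1.** *There are $r\ge1$, $\theta\in(0,1)$ and a finite-index normal subgroup $H$ with the following properties.*

(a) *Every $(r+1)$-tuple in a single coset of $H$ has $\operatorname{vol}\le\theta$. The group $H$ contains $r$-tuples with $\operatorname{vol}$ arbitrarily close to $1$.*

(b) *Let $E_{s,n}$ be events and let $\rho\in(0,1)$. Suppose $\lim_\omega\mathbb P(\bigcap_iE_{s_i,n})=0$ for every $r$-tuple $(s_i)$ in a single coset of $H$ with $\operatorname{vol}\ge\rho$. Then*
$$\inf_k\sum_s\mu^{*k}(s)\lim_\omega\mathbb P(E_{s,n})=0.$$

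*Proof.* Give subsets of $G$ the finitely additive mass $\mathfrak m(E)=\lim_\omega\mu^{*n}(E)$. By (4.1), $\mathfrak m(E)=\sum_a\mu(a)\mathfrak m(Ea^{-1})$.

For $\operatorname{vol}(\xi)>0$, define the tube
$$T(\xi,\theta)=\{s:\operatorname{vol}(\xi,s)\le\theta\operatorname{vol}(\xi)\}.$$
Let $r$ be the least length of a tuple having a tube of positive mass with $\theta\in(0,1)$, and fix that $\theta$. Such an $r$ exists, because the tube around a longest tuple of positive volume is all of $G$. Also $r\ge1$, because the tube around the empty tuple is empty.

We first record a consequence of minimality.

$(*)$ For any $\rho\in(0,1)$, every set of positive mass contains an infinite sequence all of whose $r$-term subsequences have $\operatorname{vol}\ge\rho$.

Indeed, choose each term outside the tubes of width $\rho^{1/r}$ around all tuples of fewer than $r$ earlier terms. These are finitely many sets of mass zero.

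Now consider tubes of width $\theta$ around $r$-tuples. Suppose $T(\xi,\theta)\cap T(\xi',\theta)$ has positive mass. Choose an $r$-tuple $\eta$ in it with $\operatorname{vol}(\eta)\ge\rho$. For $s\in T(\xi,\theta)$, Lemma 2.1(c) gives $\operatorname{vol}(\eta,s)\le\theta$. Lemma 2.1(b), applied to $\operatorname{dist}(\cdot,y_n\xi')$ and the tuple $y_n\eta$, then gives $s\in T(\xi',\theta/\rho)$. Letting $\rho\to1$ and using symmetry, the two tubes coincide.

So distinct tubes meet in mass zero, and the largest mass is attained by a finite nonempty family of tubes. By the identity for $\mathfrak m$, this family is permuted by $a^{-1}$ for each $a\in\operatorname{supp}\mu$, hence by $G$. Let $H$ be the kernel of this action. A tube of the family contains a coset of $H$. Lemma 2.1(c), $(*)$ and translation invariance now give (a).

For (b), put $\alpha(s)=\lim_\omega\mathbb P(E_{s,n})$. If the infimum is $2\delta>0$, then $\{\alpha\ge\delta\}$ meets some coset of $H$ in positive mass. Take a sequence $(s_i)$ in that intersection as in $(*)$. Any $r$ of the corresponding events have negligible intersection, so $\sum_{i\le M}\alpha(s_i)\le r-1$ for every $M$. This contradicts $\alpha(s_i)\ge\delta$. ∎

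**Lemma 4.2.** *Let $V$ be saturated, and let $W\subseteq V$ be an invariant simple flat with basis $w\subseteq e$. For every $\delta>0$ there are $k$ and $c>0$ such that, for all $y\in V$ and all seminorms $N$,*
$$\mathbb P\Big(N(yG_k)+\|y\|_{V/W}\|N\|\ge c\|y\|\max_iN(w_i)\Big)\ge1-\delta.$$

*Proof.* Choose $c_n\to0$ so fast that $c_n(1+D(G_n))D(G_n^{-1})\to0$ in probability. If the lemma fails, there are unit vectors $y_n$ and seminorms $N_n$ with
$$\max_iN_n(w_i)=1,\qquad\|y_n\|_{V/W}\|N_n\|<c_n,\qquad\mathbb P(N_n(y_nG_n)<c_n)>\delta.$$
In particular $\|y_n\|_{V/W}\to0$. By saturation, $y_n$ has a limit $y\in W$ along a subsequence. Choose $\omega$ containing that subsequence, and apply Lemma 4.1 with the fine $\varphi$. By part (a), $yH$ spans a flat of rank $r$. This flat is periodic and contained in $W$, so $r=\operatorname{rank}W$.

Put $E_{s,n}=\{N_n(y_nsG_n)<c_n\}$. Let $\xi=(s_1,\dots,s_r)$ have $\operatorname{vol}(\xi)=1$. Then $|y_n\xi|$ is bounded below along $\omega$. Lemma 2.1(c), applied around $w$, gives $\operatorname{dist}(w_i,y_n\xi)=O(\|y_n\|_{V/W})$.

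On $\bigcap_iE_{s_i,n}$, Lemma 2.1(b) for the seminorm $N_n(\,\cdot\,G_n)$ therefore gives
$$\max_iN_n(w_iG_n)=O\big(c_n(1+D(G_n))\big).$$
Applying Lemma 2.1(b) to the vectors $w_iG_n^{-1}\in W$ gives $1\lesssim D(G_n^{-1})\max_iN_n(w_iG_n)$. By the choice of $c_n$, it follows that $\lim_\omega\mathbb P(\bigcap_iE_{s_i,n})=0$.

On the other hand, (4.1) gives $\sum_s\mu^{*k}(s)\lim_\omega\mathbb P(E_{s,n})\ge\delta$ for every $k$. This contradicts Lemma 4.1(b). ∎

Apply the lemma to $N(y)=\|yG_{k,n}\|$. Deleting the first $k$ steps changes $\log D$ and $\log D_W$ by a tight amount, and the case $n<k$ is immediate. So for every $\delta>0$ there is $c>0$ such that, for all $y$ and $n$,
$$\mathbb P\Big(\|yG_n\|+\|y\|_{V/W}D(G_n)\ge c\|y\|D_W(G_n)\Big)\ge1-\delta.\tag{4.2}$$

## 5. Simple representations

**Lemma 5.1.** *For every $c>0$ there is $c'>0$ with the following property. For every $\varepsilon>0$ there is $\pi\in\Gamma$ such that, for all $y\in V$ and $v\in\Gamma$,*
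$$\|y\pi\|\ge\varepsilon\|y\|D(\pi)\ \text{ and }\ D(\pi v)\ge cD(\pi)D(v)\quad\Longrightarrow\quad\|y\pi v\|\ge c'\|y\pi\|D(v).$$

*Proof.* A sequence $(u_n)$ in $\Gamma$ defines a map $\bar u:(y_n)\mapsto(y_nu_n/D(u_n))$ of $V^\omega$. It sends the span of an independent tuple $\xi$ into the span of $\xi\bar u$. To see this, let $\eta$ be a basis of the latter span, and apply Lemma 2.1(b) to the seminorms $\operatorname{dist}(\,\cdot\,u_n/D(u_n),\eta_n)$.

Call the rank of the span of $V^\omega\bar u$ the rank of the sequence. It is at least $1$. Choose a sequence $(\pi_n)$ of minimal rank $r$. Let $Z$ be the corresponding flat, with basis $(\xi_n)$. By Lemma 2.1(a),
$$\lim_\omega\ \sup_{\|y\|\le1}\operatorname{dist}\big(y\pi_n/D(\pi_n),\xi_n\big)=0.\tag{5.1}$$

Let $a_n$ be the infimum of $\max\{\operatorname{dist}(z,\xi_n),\|zv\|/D(v)\}$ over unit vectors $z$ and elements $v\in\Gamma$ with $D(\pi_nv)\ge cD(\pi_n)D(v)$.

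Suppose $\lim_\omega a_n=0$. Near-minimizers give a unit vector $z\in Z$ and a sequence $(v_n)$ with $\|z\bar v\|=0$. Extending $z$ to a basis of $Z$ shows that $Z\bar v$ spans a flat of rank less than $r$. The maps $\overline{\pi v}$ and $\bar\pi\bar v$ differ by scalars in $[1,1/c]$. So $(\pi_nv_n)$ has rank less than $r$, a contradiction.

Choose $0<c'<\lim_\omega a_n$. Given $\varepsilon$, take $\pi=\pi_n$ for an $n$ such that $a_n>c'$ and the supremum in (5.1) is less than $\varepsilon c'$. Then apply the definition of $a_n$ to $z=y\pi/\|y\pi\|$. ∎

Put $Y_V(n)=\log\|e_1G_n\|$. For $\|y\|>0$ define the defect
$$\Delta_n(y)=\log\frac{\|y\|D(G_n)}{\|yG_n\|}\ge0.$$

**Proposition 5.2.** *If $V$ is simple, then $\sup_{n,y}\mathbb E\Delta_n(y)^2<\infty$. For any finite family of simple representations, the processes $(Y_V(\lfloor nt\rfloor)-nt\ell(V))/\sqrt n$ converge jointly to a Brownian motion.*

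*Proof.* **The defect.** Apply Lemma 4.2 with $W=V$, and restrict $\mu^{*k}$ to a large finite set. We get a finitely supported law $\nu$ on $\Gamma$ and $c>0$ such that, for all $y,\pi,v$,
$$\nu\{s:\|ys\pi\|\ge c\|ys\|D(\pi)\}\ge\tfrac34,\qquad\nu\{t:D(\pi tv)\ge cD(\pi)D(tv)\}\ge\tfrac34.\tag{5.2}$$
For the second inequality, use a vector $e_i\pi$ of maximal norm. Take $c'$ and $\pi$ from Lemma 5.1 with $\varepsilon=c$.

Let $s,t$ be independent with law $\nu$. Since $\mu(1)>0$, some $\mu^{*m}$ dominates a positive multiple of the law of $s\pi t$. Tossing a coin for each block of $m$ steps, we can write, in law,
$$G_n=u_0\,(s_1\pi t_1)\,u_1\cdots(s_M\pi t_M)\,u_M.$$
Given $M$ and the $u_i\in\Gamma$, the $s_i,t_i$ are independent with law $\nu$. Each $u_i$ consists of at most a geometric number of blocks and possibly one incomplete block. Hence $\mathbb E\kappa(u_i)^2$ is bounded uniformly in $i$ and $n$, where we set $u_i=1$ for $i>M$.

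Call $i$ *left-good* if $s_i$ satisfies the first condition in (5.2) for the vector $yu_0\cdots u_{i-1}$ that precedes it. Call $i$ *right-good* if $t_i$ satisfies the second condition for the product $u_i\cdots u_M$ that follows it.

Condition on $M$ and the $u_i$, and let $k\le M$. Reveal the variables from left to right. By Azuma's inequality, more than half of $1,\dots,k$ are left-good, except with probability at most $e^{-k/8}$. Revealing them from right to left gives the same bound for right-good indices.

Let $T$ be the first index that is good on both sides, with $T=M+1$ if there is none. Then $T>k$ has conditional probability at most $2e^{-k/8}$. If $T\le M$, write $G_n=u\pi v$ at that index. Lemma 5.1 gives $\|yG_n\|\ge cc'\|yu\|D(\pi v)$, so $\Delta_n(y)\le2\kappa(u)+C$. If $T=M+1$, use $\Delta_n(y)\le2\kappa(G_n)$. In both cases
$$\Delta_n(y)\le C\sum_{i\ge0}(1+\kappa(u_i))\mathbf 1_{T>i}.$$
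The $i$-th term has $L^2$ norm $O(e^{-i/16})$. This proves the first assertion.

**The invariance principle.** Write $\ell=\ell(V)$, $\beta=\sup_{n,y}\mathbb E\Delta_n(y)$ and $a_n=\mathbb E\log D(G_n)$. The sequence $a_n$ is subadditive. The sequence $\inf_{\|y\|=1}\mathbb E\log\|yG_n\|$ is superadditive and lies in $[a_n-\beta,a_n]$. Therefore $0\le a_n-n\ell\le\beta$.

Let $\psi(y)$ be a fixed Banach limit of the bounded sequence $\mathbb E\log(\|yG_n\|/\|y\|)-n\ell$. Then $|\psi|\le\beta$. Conditioning on the first step shows that
$$M_n=Y_V(n)-n\ell+\psi(e_1G_n)$$
is a martingale. For fixed $m$, the variables
$$M_{im}-M_{(i-1)m}-\big(\log D(G_{(i-1)m,im})-a_m\big)$$
are martingale differences. By the first assertion, their $L^2$ norms are bounded independently of $m$.

By Doob's inequality, $Y_V(k)-k\ell$ is thus approximated on $[0,n]$ by the centred random walk $\sum_{i\le k/m}(\log D(G_{(i-1)m,im})-a_m)$. The uniform error is a term of $L^2$ norm $O(\sqrt{n/m})$, plus $o_P(\sqrt n)$ from incomplete blocks.

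Donsker's theorem applies jointly to these walks for the given finite family. The same $L^2$ bound shows that their covariance matrices per unit time form a Cauchy sequence in $m$. Letting $m\to\infty$ finishes the proof. ∎

## 6. Reducible representations

Put $A_V(a,b)=\log D_V(G_{a,b})$. We write $\preceq$ for an inequality that holds up to $o_P(\sqrt n)$, uniformly over integers $0\le a\le b\le n$. For discrete-time paths, the maxima defining $\Phi_{\mathcal S}$ are taken over integer times.

**Proposition 6.1.** *Let $V$ be resolved, with $\ell(V)=0$. There are finitely many simple representations of drift zero, with processes $Y=(Y_j)$, and a set $\mathcal S$ of sequences of length at most $\operatorname{rank}V$, such that $\Phi=\Phi_{\mathcal S}(Y)$ satisfies*
$$A_V(a,b)\preceq\Phi(a,b),\tag{6.1}$$
$$\Phi(0,b)\preceq A_V(0,b).\tag{6.2}$$

We use two elementary estimates. First, for any representation and any $\varepsilon>0$,
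$$A_V(a,b)\preceq(\ell(V)+\varepsilon)(b-a).\tag{6.3}$$
To see this, choose $m$ with $\mathbb EA_V(0,m)<(\ell(V)+\varepsilon/2)m$, and bound $A_V$ by a sum over blocks of length $m$. Incomplete blocks contribute $o_P(\sqrt n)$. By Donsker's theorem, the centred block sums are $\preceq\varepsilon(b-a)/2$.

Second, let $Y$ be the process of a simple representation of drift zero. Proposition 5.2 gives, for fixed $\gamma,M>0$,
$$-\gamma(b-a)\preceq Y(b)-Y(a),\qquad |Y(b)-Y(a)|\preceq0\ \text{ when }b-a\le M\sqrt n.\tag{6.4}$$

### The upper bound

**Lemma 6.2.** *Let $\ell(V)=0$, let $W$ be an invariant simple flat, and let $Q=V/W$.*

(a) *If $W=V$ or $\ell(Q)<0$, then $A_V(a,b)\preceq Y_W(b)-Y_W(a)$.*

(b) *Suppose $\ell(Q)=0$ and $A_Q\preceq\Phi_Q$ for a functional as in Proposition 6.1. If $\ell(W)<0$, then $A_V\preceq\Phi_Q$. If $\ell(W)=0$, then*
$$A_V(a,b)\preceq\max_{a\le r\le b}\big(\Phi_Q(a,r)+Y_W(b)-Y_W(r)\big).$$

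*Proof.* Fix $M$ and put $h=\lfloor M\sqrt n\rfloor$. Cut $[a,b]$ at the multiples of $h$, giving $a=r_0<\dots<r_p=b$. Iterating (2.1) gives
$$A_V(a,b)\le Cp+\max_{0\le i<p}\Big(A_Q(a,r_i)+A_V(r_i,r_{i+1})+\sum_{i<k<p}A_W(r_k,r_{k+1})\Big).$$
If $W=V$, only $i=0$ is needed and the term $A_Q$ is omitted.

By (6.3), the values of $A_V$ and $A_W$ on any single piece are $\preceq0$. On a full piece, $A_W$ is the increment of $Y_W$ plus a nonnegative defect. These defects have bounded mean by Proposition 5.2.

Let $R$ be $C(n/h+2)$ plus the sum of the defects of all full pieces in $[0,n]$. Then $\mathbb ER=O(1+\sqrt n/M)$, and
$$A_V(a,b)\preceq R+\max\big(A_Q(a,r)+Y_W(r'')-Y_W(r')\big).$$
The maximum is over $a\le r\le r'\le r''\le b$ with $r'-r\le h$ and $b-r''\le h$, and with $r=a$ if $W=V$.

Note that $Y_W(r'')-Y_W(r')\le A_W(r',r'')$. By (6.3) and (6.4), a term coming from a representation of negative drift can be replaced by the increment of the adjacent drift-zero process. By (6.4), the two short gaps can be filled in the same way. Letting $M\to\infty$ gives all the assertions. ∎

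### Absence of cancellation

**Lemma 6.3.** *Let $V$ be resolved of type* (U), *with $\ell(V)=\ell(W)=0$, and suppose* (6.1) *holds. Then for every $\varepsilon>0$,*
$$\sup_{\|y\|=1}\mathbb P\big(\|yG_n\|\le e^{-\varepsilon\sqrt n}D_W(G_n)\big)\to0.$$

*Proof.* Fix a composition series, so that $W_1=W$. Call $j$ **large** if $D_W\lesssim D_j$ on $G$. The index $1$ is large. The idea is to find, very near the span of the orbit of $y$, a vector whose growth is governed by a large factor.

**Step 1: moving away from a factor that is not large.** Suppose $j$ is not large, and let $y$ be a unit vector. The span of $yG$ is invariant, so it contains $W$. By Lemma 2.1(b), there are finitely many $s_i\in G$ with $D_W(g)\le C_y\max_i\|ys_ig\|$ for all $g$. Choosing $g$ with $D_W(g)/D_j(g)$ large enough, we find $u=s_ig$ with
$$\|yu\|>2C_0D_j(u).$$

By saturation, one finite set $U\subset G$ supplies such a $u$ for every unit vector. Otherwise, take $y_n$ for which the first $n$ elements of $G$ fail, and pass to a limit.

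By (2.3), every unit vector $z$ thus has a successor $z'=zu/\|zu\|$, with $u\in U$, such that
$$\|z'\|_j\le\tfrac12\|z\|_j+C\|z\|_{j+1},\qquad\|z'\|_{j+1}\le C\|z\|_{j+1}.\tag{6.5}$$
We take one $U$ that works for all such $j$.

**Step 2: constructing the vector.** Fix unit vectors $y_n$ and an ultrafilter $\omega$. Apply Lemma 4.1 with the coarse $\varphi$, obtaining $r,\theta,H$. Call a sequence **negligible** if its $\varphi$-value is less than $1$.

Choose an $r$-tuple $\xi$ in $H$ with $\operatorname{vol}(\xi)^2>\theta$. Let $\mathcal R\ni1$ be a set of coset representatives of $H$, and put
$$P_n(z)=\min_{g\in\mathcal R}\operatorname{dist}(z,y_n\xi g).$$

Fix $g,g'$ in the same coset of $H$. By Lemmas 2.1(b) and 4.1(a), for unit $z$,
$$\operatorname{dist}(z,y_n\xi g')\le C\big(\operatorname{dist}(z,y_n\xi g)+\epsilon_n\big),\qquad\varphi(\epsilon_n)\le\theta/\operatorname{vol}(\xi)^2<1.$$
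Also $\operatorname{dist}(zu,y_n\xi gu)\le C\operatorname{dist}(z,y_n\xi g)$ for $u\in U$, by Lemma 2.1(a). Since $\mathcal R$ and $U$ are finite, successors satisfy
$$P_n(z')\le C(P_n(z)+\epsilon_n)\tag{6.6}$$
for a single negligible sequence $\epsilon_n$.

Let $j\ge1$ be least such that some unit vectors $z_n$ make both $P_n(z_n)$ and $\|z_n\|_{j+1}$ negligible. The last index of the series qualifies: take $z_n$ to be a normalized entry of $y_n\xi$. We have $\varphi(\|z_n\|_j)=1$, by minimality if $j>1$ and trivially if $j=1$.

This $j$ is large. If not, then $j\ge2$, and we take successors of $z_n$ a total of $\lfloor a\sqrt n\rfloor$ times. For small $a>0$, (6.6) shows that $P_n$ stays negligible, while (6.5) shows that $\|\cdot\|_j$ becomes negligible. This contradicts minimality.

Along $\omega$, the minimum in $P_n(z_n)$ is attained at one fixed $g$. Replace $z_n$ by the normalization of $z_ng^{-1}$. Then choose $c>0$ such that
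$$\theta/\operatorname{vol}(\xi),\qquad\varphi(\operatorname{dist}(z_n,y_n\xi)),\qquad\varphi(\|z_n\|_{j+1})$$
are all at most $e^{-4c}$. Let $\eta$ be any $r$-tuple in a coset $Hg$. Apply Lemma 2.1(c) to $(y_n\eta g^{-1},z_n)$ around $y_n\xi$, and translate by $g$. This gives
$$\varphi\big(\operatorname{dist}(z_ng,y_n\eta)\big)\le e^{-4c}/\operatorname{vol}(\eta).\tag{6.7}$$

**Step 3: a local estimate.** Fix $t>0$ and $0<\varepsilon<c$, and write $v=G_{\lfloor tn\rfloor}$. We claim that
$$\lim_\omega\mathbb P\Big(\|y_nv\|\le e^{-\varepsilon\sqrt n}D_W(v),\ \ D(v)\le e^{c\sqrt n}D_W(v)\Big)=0.\tag{6.8}$$
Put
$$E_{s,n}=\Big\{\|y_nsv\|\le e^{-\varepsilon\sqrt n/2}D_W(v),\ \ D(v)\le e^{2c\sqrt n}D_W(v)\Big\}.$$
Appending $k$ steps to $v$ changes $\log\|y_nv\|$ by $O_P(1)$. Appending $k$ steps and deleting the first $k$ changes $\log D(v)$ and $\log D_W(v)$ by $O_P(1)$. Hence, for every $k$, the limit in (6.8) is at most $\sum_s\mu^{*k}(s)\lim_\omega\mathbb P(E_{s,n})$. It suffices to verify the hypothesis of Lemma 4.1(b) with $\rho=e^{-\varepsilon/4}$.

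Let $\eta$ be an $r$-tuple in $Hg$ with $\operatorname{vol}(\eta)\ge\rho$. On $\bigcap_iE_{\eta_i,n}$, Lemma 2.1(b) and (6.7) give, along $\omega$,
$$\|z_ngv\|\le\Big(e^{(-\varepsilon/4+o(1))\sqrt n}+e^{(-2c+\varepsilon/4+o(1))\sqrt n}\Big)D_W(v).$$
On the same event, $\|z_ng\|_{j+1}D(v)\le e^{(-2c+o(1))\sqrt n}D_W(v)$. Since $j$ is large and $\varphi(\|z_ng\|_j)=1$, we obtain
$$\|z_ngv\|_j+\|z_ng\|_{j+1}D_{V_j}(v)\le e^{(-\varepsilon/4+o(1))\sqrt n}\,\|z_ng\|_jD_j(v).$$
By (4.2) for $W_j\subset V_j$, the probability of this tends to zero along $\omega$. This proves (6.8).

**Step 4: uniformity in the vector.** We have $\log D_W(G_k)\ge Y_W(k)$. So (6.1), Proposition 5.2 and the Gaussian tails of Brownian maxima give
$$\limsup_n\mathbb P\big(D(G_{\lfloor tn\rfloor})>e^{c\sqrt n}D_W(G_{\lfloor tn\rfloor})\big)=o(t)\qquad(t\to0).$$
Fix $\varepsilon\in(0,\frac12)$ and put
$$p_n(y,t)=\mathbb P\big(\|yG_{\lfloor tn\rfloor}\|\le e^{-\varepsilon t\sqrt n}D_W(G_{\lfloor tn\rfloor})\big).$$
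Use (6.8) with $\varepsilon t$ in place of $\varepsilon$. For every sequence $(y_n)$ and every $\omega$, we get $\lim_\omega p_n(y_n,t)<\varepsilon t$ for all sufficiently small $t$.

It follows that there is a finite set $\mathcal T\subset(0,\varepsilon]$ such that, for all large $n$, every unit vector $y$ admits $t\in\mathcal T$ with $p_n(y,t)\le\varepsilon t$. Otherwise, choose $n_i\uparrow\infty$ and $y_{n_i}$ for which all of $\varepsilon2^{-1},\dots,\varepsilon2^{-i}$ fail. An ultrafilter containing $\{n_i\}$ then contradicts the previous paragraph.

**Step 5: concatenation.** Start from a unit vector $y$. Choose $t\in\mathcal T$ for the current normalized vector, run the walk for $\lfloor tn\rfloor$ steps, and repeat. Stop at the first of the resulting times $\tau$ with $\tau\ge n$.

Then $\tau\le(1+\varepsilon)n$, and for large $n$ the chosen values of $t$ sum to at most $2$. By the Markov property, with probability at least $1-2\varepsilon$ the bad event defining $p_n$ occurs in none of the stages. In that case submultiplicativity of $D_W$ gives $\|yG_\tau\|\ge e^{-2\varepsilon\sqrt n}D_W(G_\tau)$. Therefore
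$$\log\|yG_n\|\ge Y_W(n)-2\varepsilon\sqrt n-\max_{n\le b\le(1+\varepsilon)n}\big(Y_W(n)-Y_W(b)+A_V(n,b)\big).$$
The maximum does not depend on $y$. By (6.1) and Proposition 5.2, after division by $\sqrt n$ it tends to zero in probability as $n\to\infty$ and then $\varepsilon\to0$. Finally, $Y_W(n)=\log D_W(G_n)+O_P(1)$. ∎

### Proof of Proposition 6.1

We induct on the rank.

**Type (S).** Use Lemma 6.2(a) and $A_V(0,b)\ge Y_V(b)$.

**Type (T).** The flat $W\cap W'$ has rank zero. By saturation, $\|y\|\lesssim\|y\|_{V/W}+\|y\|_{V/W'}$, so $D\asymp\max(D_{V/W},D_{V/W'})$. Take the union of the sets $\mathcal S$ for those quotients that have drift zero. A quotient of negative drift is absorbed by (6.3) and (6.4).

**Type (U).** Let $Q=V/W$, and let $\Phi$ be the upper bound supplied by Lemma 6.2. It has the required form, and (6.1) holds. If $W$ or $Q$ has negative drift, then (6.2) follows from $D\gtrsim\max(D_W,D_Q)$.

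Suppose both have drift zero. Let $r=\lfloor tn\rfloor$ with $0<t<1$. Condition on $G_r$, and apply Lemma 6.3 to the normalization of a vector $e_iG_r$ of maximal norm. This gives
$$A_V(0,n)\ge A_V(0,r)+A_W(r,n)-o_P(\sqrt n)\ge\Phi_Q(0,r)+Y_W(n)-Y_W(r)-o_P(\sqrt n).$$
Maximize over a finite grid of values of $t$, and refine the grid using Proposition 5.2. We get $A_V(0,n)\ge\Phi(0,n)-o_P(\sqrt n)$.

To make this uniform in $b\le n$, let $b'$ be the next multiple of $\lfloor\eta n\rfloor$. Then
$$A_V(0,b)\ge A_V(0,b')-A_V(b,b')\succeq\Phi(0,b')-\Phi(b,b').$$
Letting $\eta\to0$ gives (6.2). ∎

## 7. Proof of Theorem C

### Reduction and statement (1)

Replace the group by the free group $F$ on $\operatorname{supp}\mu$, so that $f_n$ is a positive word of length $n$. Multiply the action of each generator by $e^{-\ell}$, so that $\ell=0$. Replace $V$ by $V^\omega$. Choose a normal subgroup $G$ of finite index $q$ for which $V$ is resolved.

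List the successive visits of $f_n$ to $G$, repeating each an independent geometric number of times. This gives times $0=T_0\le T_1\le\cdots$. Then $G_i=f_{T_i}$ is a random walk on $G$ whose step law charges the identity. Its semigroup $\Gamma$ consists of the positive words in $G$.

This semigroup generates $G$. Indeed, the directed Cayley graph of the finite group $F/G$ is strongly connected, so its fundamental group is generated by directed loops at the identity.

Return times have exponential tails. By Wald's identities, the sum of $\kappa$ over the letters of an excursion is square integrable. So Sections 4–6 apply to $(G_i)$, and $\ell(V)=0$.

Put $\iota(n)=\max\{i:T_i\le n\}$ and write $f_n=G_{\iota(n)}r_n$. Then $\iota(n)/n\to1/\mathbb ET_1$ almost surely, and
$$\kappa(r_n)=O_P(1),\qquad\max_{k\le n}\kappa(r_k)=o_P(\sqrt n).$$
The functional $\Phi_{\mathcal S}$ is Lipschitz for the uniform norm. Propositions 5.2 and 6.1 therefore give (1), with the linear time change absorbed into the covariance of $B$.

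### Statement (2)

Fix a composition series. Applying (2.2) with $u=v=g^k$ gives $\lambda(g)=\max_j\lambda_{W_j}(g)$ for $g\in G$.

Choose positive words representing the cosets of $G$, with the empty word representing $G$. Let $\gamma_i$ be the representative of $f_n^i$, so that $\gamma_0=\gamma_q=1$. Then
$$f_n^q=h_0\cdots h_{q-1},\qquad h_i=\gamma_if_n\gamma_{i+1}^{-1}\in G.$$

**Lemma 7.1.** *For each $j$, $\ \log\lambda_{W_j}(f_n^q)=\sum_i\log D_j(h_i)+O_P(1)$.*

*Proof.* The upper bound follows from submultiplicativity. For the lower bound, work in $W_j$, write $D=D_j$, and fix $\delta>0$. Given $c$ and $\pi$, call $v$ **aligned** if $D(\pi v\pi)\ge cD(\pi)^2D(v)$.

Two applications of Lemma 4.2 give the following. For each $\delta'>0$ there are a finitely supported law $\nu$ on $\Gamma$ and $c>0$ such that, for all $\pi,w\in G$, the word $tws$ is aligned with probability at least $1-\delta'$. Here $t,s$ are independent with law $\nu$. Fix such a $\nu$ for $\delta'=\delta/2q$.

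For $s,t\in\operatorname{supp}\nu$, let $x(s,t)$ be the product of all elements of $\operatorname{supp}\nu$ other than $s$, followed by all those other than $t$. Use the preceding statement again, with $\delta'<(\#\operatorname{supp}\nu)^{-2}$. After decreasing $c$, for every $\pi$ there are $a,b\in\Gamma$ such that all the words $a\,x(s,t)\,b$ are aligned.

Take $c'$ from Lemma 5.1, then $\pi$ for $\varepsilon=\min(cc',\frac12)$, and then $a,b$. A **slot** is the random word
$$s\,\pi\,a\,x(s,t)\,b\,\pi\,t\in\Gamma.$$
Its length does not depend on $s,t$. A **packet** consists of $q$ independent slots separated by fixed positive words, chosen so that the prefixes preceding the slots represent all cosets of $G$.

A packet has a fixed length $m$ and takes finitely many values. So $\mu^{*m}$ dominates a positive multiple of its law. For a suitable $M$ and all large $n$, with probability at least $1-\delta$ the word $f_n$ has a packet among its first $M$ blocks of length $m$, and another among its last $M$ blocks. Condition on everything except the variables $s,t$ in these two packets. This determines the coset of $f_n$.

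In each of the $q$ copies of $f_n$ in $f_n^q$, and in each of the two packets, mark the slot that is preceded by a prefix of $f_n^q$ lying in $G$. Cyclically consecutive marked slots come from different packets. Between their neighbouring copies of $\pi$ lies a word $tws$, where $w\in\Gamma$ involves neither this $t$ nor this $s$. There are $2q$ such words. So, with probability at least $1-2\delta$, the element $f_n^q$ is conjugate in $G$ to
$$v_1\pi\,v_2\pi\cdots v_{4q}\pi$$
with every $v_l\in\Gamma$ aligned.

Suppose $\|y\pi\|\ge\varepsilon\|y\|D(\pi)>0$ and $v\in\Gamma$ is aligned. Lemma 5.1, applied to $v\pi$, gives
$$\|y\pi v\pi\|\ge c'\|y\pi\|D(v\pi)\ge cc'\|y\pi\|D(v)D(\pi).$$
In particular $y\pi v$ satisfies the same hypothesis as $y$. A starting vector $y$ exists because $\varepsilon<1$. Iterating gives
$$\lambda_{W_j}(f_n^q)\ge\prod_l cc'D(\pi)D(v_l).$$
Among the $v_l$, there are $q$ that are obtained from $h_0,\dots,h_{q-1}$ by multiplying on each side by elements of $G$ with $\kappa=O_P(1)$. The others have $\kappa=O_P(1)$. As $\delta$ is arbitrary, the lemma follows. ∎

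For a representative $\gamma$, let $W_j^\gamma$ be $W_j$ with $g$ acting as $\gamma g\gamma^{-1}$. It is simple, and it has the same drift as $W_j$. Indeed, if $\gamma(f_n)$ denotes the representative of $f_n$, then almost surely
$$\tfrac1n\log D_j\big(f_n\gamma(f_n)^{-1}\big)\to\ell(W_j)/\mathbb ET_1.$$
The walk begins with the word $\gamma$ with positive probability, so the same limit holds for $\gamma f_n$. Evaluating it at $n=T_i$ gives $\ell(W_j^\gamma)=\ell(W_j)$.

Now $h_i=(\gamma_iG_{\iota(n)}\gamma_i^{-1})(\gamma_ir_n\gamma_{i+1}^{-1})$. Lemma 7.1 and the simple case of Proposition 6.1 give
$$\log\lambda(f_n)=\max_{j:\ \ell(W_j)=0}\ \frac1q\sum_{i=0}^{q-1}Y_{W_j^{\gamma_i}}(\iota(n))+o_P(\sqrt n).\tag{7.1}$$

By Proposition 5.2, the finite family $Y_{W_j^\gamma}(\iota(n))/\sqrt n$ converges to a Gaussian vector. It changes by $o_P(1)$ if $\iota(n)$ is replaced by $\iota(n')$, where $n'=n-\lfloor n^{1/4}\rfloor$. After this replacement it depends only on the first $n'$ letters.

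The $\gamma_i$ depend only on the coset of $f_n$. This coset is an irreducible Markov chain on $F/G$; let $q_0$ be its period. Given the first $n'$ letters, the coset of $f_n$ is asymptotically uniform on a cyclic class that depends only on $n$ modulo $q_0$. So along each residue class it converges in law and is asymptotically independent of the Gaussian vector. Now (7.1) gives (2).

### Statement (3)

For a proper invariant flat $W$ of positive rank, we claim that
$$D^{(2)}_{V/W}\lesssim D^{(2)}_V,\qquad D_WD_{V/W}\lesssim D^{(2)}_V.$$
For the first, the seminorm $|w,y,\cdot\,|$ vanishes at $y$ and has norm $\lesssim\|y\|$. Lemma 2.1(b) gives $|w,y,y'|\lesssim|y,y'|$. For the second, $\operatorname{dist}(\cdot,w)$ vanishes at every $x\in W$, so Lemma 2.1(b) gives $\|x\|\,\|y\|_{V/W}\lesssim|x,y|$. Evaluating on translates of basis vectors proves the claim.

Hence $D_jD_k\lesssim D^{(2)}$ for $j<k$. Under the hypothesis of (3), exactly one factor $W_j$ therefore has drift zero. Applying Lemma 6.2 along the series, together with $D\gtrsim D_j$, gives
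$$\max_{k\le n}|A_V(0,k)-Y_{W_j}(k)|=o_P(\sqrt n).$$
So the limit in (1) is a Brownian motion.

The same argument applies to the series twisted by a representative $\gamma$, and $D(\gamma g\gamma^{-1})\asymp D(g)$. Thus every summand in (7.1) equals $\log D(f_n)+o_P(\sqrt n)$. It follows that
$$\log\lambda(f_n)=\log D(f_n)+o_P(\sqrt n),$$
which proves (3). ∎
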